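# Residue classes of characteristic polynomials of Hermitian matrices of roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a power of a prime $p$, and let $\mathfrak p$ be the prime above $p$ in the real subfield of the $q$th cyclotomic field. For fixed $e\geqslant3$ and all large $n$, we determine the residue classes modulo $\mathfrak p^e$ of characteristic polynomials of $n\times n$ Hermitian matrices of $q$th roots of unity. For unit diagonal and $q>2$, their number is
$$\begin{cases}p^{(e-1)^2},&\text{if $q$ is odd};\\ 2^{(e-1)(e-2)},&\text{if $q$ and $n$ are even};\\ 2^{(e-1)^2-\lfloor e/2\rfloor+1},&\text{if $q$ is even and $n$ is odd}.\end{cases}$$
This settles a conjecture of Greaves and Woo: it is false when $q\geqslant4$ is even, $n$ is odd and $e\geqslant6$, and true in every other case. We also prove that the characteristic polynomial of a random such matrix is uniformly distributed over these classes, up to an exponentially small error. Our main tool is a weighted version of the lift graphs of Greaves and Phan.

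## 1 Introduction

Hermitian matrices of roots of unity occur as signature matrices of equiangular tight frames and as adjacency matrices of complete gain graphs. Their characteristic polynomials satisfy strong congruences. Greaves and Yatsyna [5] found such congruences for real matrices, and these have been used to rule out systems of equiangular lines [3]. Greaves and Woo [4] extended them to roots of unity of prime-power order. We determine all the congruences at the ramified prime that hold in large orders.

Fix a prime power $q=p^f$ and a primitive $q$th root of unity $\zeta$. Put
$$\mathcal O=\mathbb Z[\zeta],\qquad R=\mathbb Z[\zeta+\zeta^{-1}],\qquad \pi=1-\zeta,\qquad\rho=\pi\bar\pi.$$
Let $\mathfrak p=\rho R$ if $q>2$, and $\mathfrak p=2\mathbb Z$ if $q=2$. Let $\mathsf H_n(q)$ be the set of $n\times n$ Hermitian matrices whose entries are powers of $\zeta$, and let $\mathsf S_n(q)$ be the subset with all diagonal entries equal to $1$. These sets coincide for odd $q$. Throughout, $\mathsf M_n$ denotes one of the two families, and
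$$\mathcal C_e(\mathsf M_n)=\{\det(xI-H)\bmod\mathfrak p^e : H\in\mathsf M_n\}.$$

**Theorem 1.1** (Greaves–Yatsyna [5], Greaves–Woo [4, Theorems 1.2 and 1.3]). *For $e\geqslant3$, the number $\log_p|\mathcal C_e(\mathsf M_n)|$ is at most the corresponding entry below.*

| $q$ | $n$ | $\mathsf S_n(q)$ | $\mathsf H_n(q)$ |
|---|---|---|---|
| $2$ | even | $\binom{e-2}2$ | $\lfloor e^2/2\rfloor-e+1$ |
| $2$ | odd | $\binom{e-2}2+1$ | $\lceil e^2/2\rceil-e+1$ |
| odd | any | $(e-1)^2$ | $(e-1)^2$ |
| even, $\geqslant4$ | even | $(e-1)(e-2)$ | $(e-1)(e-2)+\lceil4e/q\rceil-1$ |
| even, $\geqslant4$ | odd | $(e-1)^2-\lfloor e/4\rfloor$ | $(e-1)^2-\lfloor e/4\rfloor+\lceil4e/q\rceil-1$ |

In [4], the first column of bounds is stated for the matrices $H-I$, which gives the same count. After computations with $e=3$ and $e=4$, Greaves and Woo conjectured that every entry is attained for all large $n$ [4, Conjecture 1.4]. Greaves and Phan [2] proved this for $\mathsf S_n(2)$. To our knowledge, no other case was known.

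### 1.1 Main definitions and results

**Theorem 1.2.** *Let $e\geqslant3$ and let $n$ be sufficiently large. Equality holds in the first four rows of Theorem 1.1. In the last row, the exact values are obtained by replacing $\lfloor e/4\rfloor$ with $\lfloor e/2\rfloor-1$.*

The last row is therefore sharp precisely when $e\leqslant5$.

We can also list the classes. Call $x^n+a_1x^{n-1}+\dots+a_n\in R[x]$ **admissible** if it satisfies the following conditions.

**(A1)** There is an integer $l$ such that $a_1=2l-n$ and $a_2=2l(l-n)$. If $\mathsf M_n=\mathsf S_n(q)$, then $l=0$.

**(A2)** For each $k\geqslant3$, we have $a_k\in\mathfrak p^{\nu_k}$, where
$$\nu_k=\begin{cases}k,&\text{if $q=2$ and $n+k$ is odd};\\ k-1,&\text{if $q=2$ and $n+k$ is even};\\ \lceil k/2\rceil,&\text{if $q\geqslant4$ and $n$ are both even};\\ \lfloor k/2\rfloor,&\text{otherwise}.\end{cases}$$

**(A3)** If $q\geqslant4$ is even and $n$ is odd, let $\ell_k\in\mathbb F_2$ be the residue of $a_k/\rho^{\lfloor k/2\rfloor}$ modulo $\mathfrak p$. Then
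$$\ell_{2j}=\ell_{2j+1}+\sum_{i=0}^{j-1}\ell_{2i+1}\,\ell_{4j-2i-1}\qquad(2\leqslant j\leqslant e/2).$$

**Theorem 1.3.** *Let $e\geqslant3$ and $\mathsf M_n\ne\mathsf S_n(2)$. For all large $n$, the set $\mathcal C_e(\mathsf M_n)$ consists exactly of the classes of admissible polynomials.*

Conditions (A1) and (A2) are due to Greaves and Woo. The term $\lfloor e/4\rfloor$ in their bound comes from further relations, which they derive by generalising a congruence of Harary and Schwenk [6]. We claim no priority for the existence of such relations. Our contribution is the closed form (A3), the exact count, and the proof that the list is complete.

Our last result includes $\mathsf S_n(2)$, where it strengthens the theorem of Greaves and Phan.

**Theorem 1.4.** *Let $e\geqslant3$. There is a constant $\theta<1$ such that, for $H$ chosen uniformly from $\mathsf M_n$, the polynomial $\det(xI-H)$ lies in each class of $\mathcal C_e(\mathsf M_n)$ with probability*
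$$|\mathcal C_e(\mathsf M_n)|^{-1}+O(\theta^n).$$
*Both $\theta$ and the implied constant depend only on $q$ and $e$.*

### 1.2 Outline of the proofs

The key idea comes from [2]. Regard $H-J$ as a graph, where $J$ is the all-ones matrix. Under disjoint union, characteristic polynomials multiply and walk counts add. Modulo a fixed integer, a graph can be subtracted by adding many copies of it. One then looks for *lift graphs*, whose addition changes a chosen coefficient in a controlled way.

We obtain lift graphs by inclusion–exclusion over the edges of weighted paths. The changes they produce are governed by the trace from $\mathcal O$ to $R$. For odd $p$, these changes account for every class. For $p=2$, they can miss one binary digit of a coefficient. We control those digits separately, using the reduction of the graph modulo $\pi$.

For Theorem 1.4, we combine the same inclusion–exclusion with a Cauchy–Schwarz argument of Babai, Nisan and Szegedy [1]. Kolaitis and Kopparty [7] used this type of argument for subgraph counts modulo a prime. We do not estimate how large $n$ must be.

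### 1.3 Organisation

Section 2 contains the algebraic background and a formula for the coefficients. Section 3 establishes the necessary conditions, and Section 4 constructs the lift graphs. Theorems 1.2 and 1.3 are proved in Section 5, and Theorem 1.4 in Section 6.

## 2 Preliminaries

We use the following standard facts [8, Chapters 1 and 2]. Both $\mathcal O/\pi\mathcal O$ and $R/\mathfrak p$ equal $\mathbb F_p$. For $q>2$,
$$\mathcal O=R+R\pi,\qquad\pi^2\mathcal O=\rho\mathcal O,\qquad\pi^r\mathcal O\cap R=\mathfrak p^{\lceil r/2\rceil}.$$
For even $q\geqslant4$, we have $2R=\mathfrak p^{q/4}$ and $(\zeta^2-1)\mathcal O=\pi^2\mathcal O$, and every unit of $\mathcal O$ is congruent to $1$ modulo $\pi$.

Write $\operatorname{Tr}(x)=x+\bar x$, and define the ideal $T_k=\operatorname{Tr}(\pi^{k-1}\mathcal O)$ of $R$.

**Lemma 2.1.** *For $k\geqslant1$,*
$$T_k=\begin{cases}\mathfrak p^{k},&\text{if }q=2;\\ \mathfrak p^{\lfloor k/2\rfloor},&\text{if $q$ is odd};\\ \mathfrak p^{\lceil k/2\rceil},&\text{if $q\geqslant4$ is even}.\end{cases}$$
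*In the last case, $\operatorname{Tr}(x)/\rho^j\equiv x/\pi^{2j-1}\pmod\pi$ for every $j\geqslant1$ and $x\in\pi^{2j-1}\mathcal O$.*

*Proof.* The case $q=2$ is clear, so let $q>2$. Since $\operatorname{Tr}(\pi)=\rho$, we have $\pi^2=\rho\pi-\rho$, and hence $\pi\mathcal O=R\pi+R\rho$. Thus $T_1=2R+\rho R$ and $T_2=\rho R$. Also $T_{k+2}=\rho T_k$, which gives the formula.

For the last assertion, write $x=\rho^{j-1}(\alpha\pi+\gamma\rho)$ with $\alpha,\gamma\in R$. Then $\operatorname{Tr}(x)=\rho^j(\alpha+2\gamma)$, so both sides reduce to $\alpha$. ∎

A **graph** $\Gamma$ of order $n$ is a matrix $B=H-J$ with $H\in\mathsf M_n$. Its edges are the unordered pairs $\{v,v'\}$ with $[B]_{v,v'}\ne0$. Loops have weight $-2$. We say that **loops are allowed** when $q$ is even and $\mathsf M_n=\mathsf H_n(q)$; otherwise they do not occur. The family of graphs is closed under deleting edges and under disjoint union, which is the direct sum of the matrices $B$.

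The weight of a walk is the product of the entries of $B$ along it. A walk is **open** if its ends are distinct. The **signature** of $\Gamma$ is the pair
$$P_\Gamma(t)=\det(I-tB)=\sum_{k\geqslant0}b_kt^k,\qquad W_\Gamma(t)=\sum_{k\geqslant1}w_kt^k,$$
where $w_k$ is the total weight of the open walks of length $k$. Under disjoint union, $P$ is multiplicative and $W$ is additive. Isolated vertices change neither. Since $B$ is Hermitian with entries in $\pi\mathcal O$,
$$b_k\in\pi^k\mathcal O\cap R,\qquad w_k=\operatorname{Tr}\Big(\sum_{v<v'}[B^k]_{v,v'}\Big)\in T_{k+1}.$$

Let $\widetilde A$ be the reduction of $B/\pi$ modulo $\pi$, and let $\tilde b_k\in\mathbb F_p$ be that of $b_k/\pi^k$. The **residue polynomial** of $\Gamma$ is
$$\widetilde P(u)=\det(I-u\widetilde A)=\sum_k\tilde b_ku^k.$$

Write $\det(xI-H)=\sum_ka_kx^{n-k}$, with $a_k=0$ for $k>n$. The next lemma is a variant of [5, Lemma 3.1].

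**Lemma 2.2.** *For $k\geqslant1$,*
$$a_k=b_k-(n-k+1)b_{k-1}-\sum_{i=1}^{k-1}b_{k-1-i}w_i.\tag{2.1}$$
*Consequently,*
$$a_k\equiv-(n-k+1)b_{k-1}\pmod{T_k}.\tag{2.2}$$

*Proof.* The matrix determinant lemma gives
$$\det(I-tH)=P\cdot\big(1-t\,\mathbf 1^{\mathsf T}(I-tB)^{-1}\mathbf 1\big).$$
The diagonal entries of $(I-tB)^{-1}$ sum to $n-tP'/P$, and the other entries sum to $W$. Hence
$$\det(I-tH)=P-ntP+t^2P'-tPW,$$
which is (2.1). Lemma 2.1 shows that $b_k\in T_k$. Since $b_{k-1-i}$ is real and divisible by $\pi^{k-1-i}$, each product $b_{k-1-i}w_i$ also lies in $T_k$. ∎

## 3 Necessary conditions

We first compute the digits that occur in (A3).

**Lemma 3.1.** *Let $q\geqslant4$ be even and $n$ odd. Put $m_j=\tilde b_{2j}$. Then $a_k\in\mathfrak p^{\lfloor k/2\rfloor}$ for all $k$. Moreover $\ell_1=m_0=1$ and, for $j\geqslant1$,*
$$\ell_{2j+1}=m_j,\qquad\ell_{2j}=m_j+\sum_{i=0}^{j-1}m_i\,m_{2j-1-i}.\tag{3.1}$$

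*Proof.* The divisibility statement follows from (2.2). So does $\ell_{2j+1}=m_j$ for $j\geqslant0$, because $b_{2j}/\rho^j$ reduces to $m_j$.

We have $(\zeta^a-1)/\pi\equiv a\pmod\pi$ and $2/\pi\equiv0\pmod\pi$. Thus $\widetilde A$ is symmetric with zero diagonal, and is the reduction of a skew-symmetric integer matrix $Z$. Write $\det(I-uZ)=M_0(u^2)$, where $M_0$ is an integer polynomial. Its reduction is $M(u)=\sum_jm_ju^j$, and $\widetilde P(u)=M(u^2)=M(u)^2$. Define
$$Y=\frac{uM'(u)}{M(u)}=\sum_{i\geqslant1}y_iu^i\in\mathbb F_2[[u]].$$

Logarithmic differentiation of $\det(I-uZ)=M_0(u^2)$ gives $y_i\equiv\frac12\operatorname{tr}(Z^{2i})\pmod2$. For odd $i$, the matrix $Z^i$ is skew-symmetric, so
$$\tfrac12\operatorname{tr}(Z^{2i})=-\sum_{v<v'}[Z^i]_{v,v'}^2\equiv\sum_{v<v'}[\widetilde A^{\,i}]_{v,v'}\pmod2.$$
By Lemma 2.1, the last sum is the residue of $w_i/\rho^{(i+1)/2}$. This residue therefore equals $y_i$ for every odd $i$.

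Now take $k=2j$ in (2.1). The term $(n-2j+1)b_{2j-1}$ lies in $2\mathfrak p^j\subseteq\mathfrak p^{j+1}$. For even $i$,
$$b_{2j-1-i}w_i\in\mathfrak p^{j-i/2}\,\mathfrak p^{i/2+1}=\mathfrak p^{j+1}.$$
Dividing the remaining terms by $\rho^j$ and reducing, we find that $\ell_{2j}+m_j$ is the coefficient of $u^{2j-1}$ in $M^2\sum_{i\text{ odd}}y_iu^i$.

The $y_i$ are the power sums of the reciprocal zeros of $M$, so $y_{2i}=y_i^2=y_i$. Hence
$$M^2\sum_{i\text{ odd}}y_iu^i=M^2(Y+Y^2)=uM'\,(M+uM').$$
The two factors on the right are the odd and even parts of $M$. The coefficient of $u^{2j-1}$ in their product is $\sum_{i=0}^{j-1}m_im_{2j-1-i}$. ∎

From now on, fix $e\geqslant3$, and let $N$ be the value of $|\mathcal C_e(\mathsf M_n)|$ asserted in Theorem 1.2. Let $D_1$ be the image of $2\mathbb Z$ in $R/\mathfrak p^e$ if loops are allowed, and let $D_1=0$ otherwise. When loops are allowed,
$$\log_2|D_1|=\begin{cases}e-1,&\text{if }q=2;\\ \lceil4e/q\rceil-1,&\text{if }q\geqslant4.\end{cases}$$

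**Proposition 3.2.** *Every matrix in $\mathsf M_n$ has an admissible characteristic polynomial. If $n\geqslant2e$ and $\mathsf M_n\ne\mathsf S_n(2)$, then exactly $N$ classes modulo $\mathfrak p^e$ contain an admissible polynomial.*

*Proof.* If $H$ has $l$ diagonal entries equal to $-1$, then $\operatorname{tr}H=n-2l$ and $\operatorname{tr}H^2=n^2$. This gives (A1). Condition (A2) follows from (2.2) and Lemma 2.1, using $2b_{k-1}=\operatorname{Tr}(b_{k-1})\in T_k$ when $n+k$ is odd. Condition (A3) follows from Lemma 3.1.

Under (A1), there are $|D_1|$ classes for $a_1$. Each determines the class of $a_2$, since
$$2l(l-n)-2l'(l'-n)=(2l-2l')(l+l'-n).$$
Condition (A2) leaves $p^\sigma$ choices for the other coefficients, where
$$\sigma=\sum_{k\geqslant3}\max(e-\nu_k,0)=\begin{cases}\binom{e-2}2+\#\{3\leqslant k\leqslant e:n+k\text{ even}\},&\text{if }q=2;\\ (e-1)(e-2),&\text{if $q\geqslant4$ and $n$ are even};\\ (e-1)^2,&\text{otherwise}.\end{cases}$$
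When (A3) applies, it involves only digits of index at most $2e-1$, and these are determined by the class modulo $\mathfrak p^e$. It expresses $\lfloor e/2\rfloor-1$ distinct digits of even index in terms of digits of odd index. It therefore divides the count by $2^{\lfloor e/2\rfloor-1}$. In each case, the result is $N$. ∎

## 4 Lift graphs

### 4.1 Definitions

Put $K=4e$. A **virtual graph** is a formal integer combination $\Lambda=\sum_ic_i\Gamma_i$ of graphs. Its signature is
$$P_\Lambda=\prod_iP_{\Gamma_i}^{c_i},\qquad W_\Lambda=\sum_ic_iW_{\Gamma_i}.$$
We extend the notation $b_k$, $w_k$, $\tilde b_k$ and $\widetilde P$ accordingly. For a fixed $n$, we define $a_k$ by (2.1).

For $3\leqslant k<2e$, we call $\Lambda$ a **$k$-lift graph of type I with shift $c$** if
$$P_\Lambda\equiv1\pmod{t^{k+1}},\qquad W_\Lambda\equiv-ct^{k-1}\pmod{t^k}.$$
By (2.1), adding $\Lambda$ to any virtual graph fixes $a_1,\dots,a_{k-1}$ and adds $c$ to $a_k$. For each $k$, the possible shifts form an additive group.

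For even $q$, we call $\Lambda$ a **$j$-lift graph of type II** if $P_\Lambda\equiv1\pmod{t^j}$ and $\tilde b_j=1$. Adding it fixes $b_1,\dots,b_{j-1}$ and changes $\tilde b_j$.

Finally, $\Lambda$ is **neutral** if $\widetilde P_\Lambda\equiv1\pmod{u^K}$. Adding a neutral graph fixes $\tilde b_j$ for all $j<K$.

### 4.2 Lift graphs of types I and II

For a graph $F$ and a subset $E$ of its edge set $E(F)$, let $F_E$ be obtained by deleting all edges outside $E$. Define
$$\partial F=\sum_{E\subseteq E(F)}(-1)^{|E(F)\setminus E|}F_E.$$
Call a walk in $F$ **full** if it uses every edge.

**Lemma 4.1.** *The coefficient of $t^k$ in $W_{\partial F}$ is the total weight of the full open walks of length $k$. Moreover,*
$$P_{\partial F}=\exp\Big(-\sum_{k\geqslant1}\tau_kt^k/k\Big),$$
*where $\tau_k$ is the total weight of the full closed walks of length $k$.*

*Proof.* For any graph, $\log P=-\sum_k\operatorname{tr}(B^k)t^k/k$. Thus $\log P$ and $W$ are both sums over walks. The alternating sum over $E$ cancels every walk that omits an edge of $F$. ∎

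**Lemma 4.2.** *Let $F$ be a path with $r\geqslant1$ edges, together with $\lambda\in\{0,1,2\}$ loops placed at distinct ends. Let $\beta$ be the weight of the path, without its loops, traversed in one direction. Then*
$$W_{\partial F}=(-2)^\lambda\operatorname{Tr}(\beta)\,t^{r+\lambda}+\cdots,\qquad P_{\partial F}=1-(-2)^\lambda\beta\bar\beta\,t^{2r+\lambda}+\cdots,$$
*where the dots denote terms of higher degree.*

*Proof.* The shortest full walks are the two Euler trails. They are open, and have weights $(-2)^\lambda\beta$ and $(-2)^\lambda\bar\beta$.

A full closed walk crosses each edge of the path at least twice, so it has length at least $2r+\lambda$. Those of that length are the $2r+\lambda$ rotations of a single walk of weight $(-2)^\lambda\beta\bar\beta$. Now apply Lemma 4.1. ∎

**Proposition 4.3.**

1. *For $3\leqslant k<2e$, every element of $T_k$ is the shift of a $k$-lift graph of type I.*
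2. *If $q$ is even, there is a $j$-lift graph of type II for every even $j\geqslant2$. If $q=2$ and loops are allowed, there is one for every $j\geqslant2$.*

*Proof.* For (1), take $r=k-1$ and $\lambda=0$ in Lemma 4.2. Since $2r\geqslant k+1$, we obtain a $k$-lift graph of type I with shift $-\operatorname{Tr}(\beta)$. The weights $\zeta^a-1$ span $\pi\mathcal O$ over $\mathbb Z$, because $\pi\zeta^a=\zeta^a-\zeta^{a+1}$. Their $r$-fold products therefore span $\pi^r\mathcal O$, and these shifts generate $T_k$.

For (2), give every edge of the path weight $\zeta-1$, and choose $2r+\lambda=j$. Take $\lambda=0$ if $j$ is even and $\lambda=1$ if $j$ is odd. ∎

**Example 4.4.** Let $q=3$. Let $\Gamma_1$ and $\Gamma_2$ be the paths with one and two edges, all of weight $\zeta-1$ in the same direction. Then $\Gamma_2-2\Gamma_1$ is a $3$-lift graph of type I with shift $-\operatorname{Tr}((\zeta-1)^2)=-3$. Its multiples move $a_3$ through all multiples of $3$.

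### 4.3 Neutral lift graphs

A lift graph of type I may disturb the residue polynomial in higher degrees. The next result shows when this can be avoided.

**Proposition 4.5.** *Let $3\leqslant k<2e$.*

1. *If $q\geqslant4$ is even, then every element of $T_{k+1}$ is the shift of a neutral $k$-lift graph of type I.*
2. *If $q=2$ and loops are allowed, then every element of $T_k$ is the shift of a neutral $k$-lift graph of type I.*

*Proof.* For (1), repeat the proof of Proposition 4.3(1), giving the first edge of the path weight $\zeta^2-1$. This edge contributes zero to $\widetilde A$. The terms of $\partial F$ with and without it therefore have equal residue polynomials and opposite signs, so $\partial F$ is neutral. The path weights $\beta$ now span $(\zeta^2-1)\pi^{k-2}\mathcal O=\pi^k\mathcal O$. Hence the shifts generate $T_{k+1}$.

For (2), put $s=-2t$. Every virtual graph has $P\in1+s\mathbb Z[[s]]$ and $W\in2s\mathbb Z[[s]]$. Let $X_r=\partial F$, where $F$ is the loopless path with $r$ edges. By Lemma 4.2,
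$$P_{X_r}=1-s^{2r}+\cdots,\qquad W_{X_r}=2s^r+\cdots.$$

For $j\geqslant3$, write $j=2r+\lambda$ with $r\geqslant1$ and $\lambda\in\{1,2\}$, and put $d=r+\lambda$. Lemma 4.2 gives a virtual graph with $P=1-s^j+\cdots$ and $W=2s^d+\cdots$. Subtract suitable multiples of $X_d,X_{d+1},\dots,X_{K-1}$, in that order, to clear the coefficients of $W$. Since $2d>j$, this does not affect $P$ in degrees up to $j$. We obtain a virtual graph $Y_j$ with
$$P_{Y_j}=1-s^j+\cdots,\qquad W_{Y_j}\equiv0\pmod{t^K}.$$

Now start with $X_{k-1}$, which has $P\equiv1\pmod{s^4}$. Adding suitable multiples of $Y_4,Y_5,\dots,Y_{K-1}$, in that order, makes $P\equiv1\pmod{t^K}$ and leaves $W$ unchanged modulo $t^K$. The result is a neutral $k$-lift graph of type I with shift $\pm2^k$, which generates $T_k$. ∎

## 5 Proofs of Theorems 1.2 and 1.3

Reduce signatures modulo $p^K$ and $t^K$. They then lie in a finite abelian group, whose operation multiplies the first coordinates and adds the second. Write $[\Lambda]$ for the reduced signature of $\Lambda$, and let $G$ be the set of reduced signatures of graphs.

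**Lemma 5.1.** *The set $G$ is a group, and it contains $[\Lambda]$ for every virtual graph $\Lambda$. For all large $n$, every element of $G$ is the reduced signature of a graph of order $n$.*

*Proof.* Disjoint union makes $G$ a submonoid of a finite group, and hence a subgroup. Choose a graph for each of its finitely many elements, and add isolated vertices to reach order $n$. ∎

Fix $n\geqslant K$ large enough for Lemma 5.1. Formula (2.1) defines a map
$$\Phi_n:G\to(R/\mathfrak p^e)^{2e-1},\qquad g\mapsto(a_1,\dots,a_{2e-1}).$$
By (A2), the coefficients of index at least $2e$ vanish modulo $\mathfrak p^e$. We may therefore identify the image of $\Phi_n$ with $\mathcal C_e(\mathsf M_n)$. The digits $\tilde b_j$ with $j<K$ are also well-defined functions on $G$.

**Lemma 5.2.** *Let $\phi_1,\dots,\phi_r$ be functions from $G$ to abelian groups, and let $\Delta_i$ be a finite subgroup of the codomain of $\phi_i$. Suppose that, for each $i$ and each $\delta\in\Delta_i$, some translation of $G$ fixes $\phi_1,\dots,\phi_{i-1}$ and adds $\delta$ to $\phi_i$. Then every fibre of $(\phi_1,\dots,\phi_r)$ has at most $|G|/\prod_i|\Delta_i|$ elements.*

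*Proof.* The translations carry a nonempty fibre of $(\phi_1,\dots,\phi_i)$ onto $|\Delta_i|$ disjoint sets of equal size. All of these lie in one fibre of $(\phi_1,\dots,\phi_{i-1})$. Induct on $i$. ∎

**Proposition 5.3.** *The map $\Phi_n$ has exactly $N$ nonempty fibres, each of size $|G|/N$.*

*Proof.* There are at most $N$ nonempty fibres, by Proposition 3.2, or by Theorem 1.1 in the case of $\mathsf S_n(2)$. It suffices to show that each has at most $|G|/N$ elements. We apply Lemma 5.2 to a list of functions that are all determined by $\Phi_n$.

When loops are allowed, a single loop has signature $(1+2t,0)$. Its multiples shift $a_1=b_1-n$ through $D_1$. For even $q\geqslant4$, the loop is neutral.

**Case 1: $q$ is odd, or $q\geqslant4$ and $n$ are both even.** Use the list $a_1,a_3,a_4,\dots,a_{2e-1}$. The group for $a_1$ is $D_1$. By Proposition 4.3(1), the group for $a_k$ is $T_k/\mathfrak p^e$. Here $T_k=\mathfrak p^{\nu_k}$, so the product of the orders is $N$.

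**Case 2: $q\geqslant4$ is even and $n$ is odd.** Define
$$\psi_j=\begin{cases}\ell_{2j+1},&\text{if }1\leqslant j\leqslant e-1;\\ \ell_{j+1},&\text{if $j$ is odd and }e\leqslant j\leqslant2e-3.\end{cases}$$
There are $2e-2-\lfloor e/2\rfloor$ such functions. By (3.1), each $\psi_j$ equals $m_j$ plus a polynomial in $m_1,\dots,m_{j-1}$. Thus a $2j$-lift graph of type II changes $\psi_j$ and fixes every $\psi_i$ with $i<j$.

Use the $\psi_j$ in increasing order of $j$, followed by $a_1,a_3,a_4,\dots,a_{2e-1}$. Neutral graphs fix all the $\psi_j$. We may therefore use $D_1$ for $a_1$ and, by Proposition 4.5(1), the group $\mathfrak p^{\lfloor k/2\rfloor+1}/\mathfrak p^e$ for $a_k$. The product of the orders is $|D_1|\,2^\kappa$, where
$$\kappa=2e-2-\lfloor e/2\rfloor+\sum_{k=3}^{2e-1}\big(e-1-\lfloor k/2\rfloor\big)=(e-1)^2-\lfloor e/2\rfloor+1.$$
This product is $N$.

**Case 3: $\mathsf M_n=\mathsf H_n(2)$.** If $3\leqslant k\leqslant e$ and $n+k$ is even, then (2.2) shows that $\tilde b_{k-1}$ is the parity of $a_k/2^{k-1}$. List first $a_1$, then these digits in increasing order, and finally $a_3,\dots,a_e$.

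A loop shifts $a_1$ through $D_1$. A $(k-1)$-lift graph of type II changes $\tilde b_{k-1}$ and fixes the earlier functions. Proposition 4.5(2) supplies the group $2^k\mathbb Z/2^e\mathbb Z$ for $a_k$. The product of the orders is $|D_1|\,2^\sigma=N$, with $\sigma$ as in Proposition 3.2.

**Case 4: $\mathsf M_n=\mathsf S_n(2)$.** Use $a_3,\dots,a_e$, with the groups $2^k\mathbb Z/2^e\mathbb Z$ supplied by Proposition 4.3(1). Their orders multiply to $2^{\binom{e-2}2}$, which is $N$ for even $n$.

For odd $n$, put $\tilde b_2$ at the start of the list. It is the parity of $a_3/4$. A $2$-lift graph of type II changes it, and every lift graph of type I fixes it. This gives the remaining factor of $2$. ∎

*Proof of Theorems 1.2 and 1.3.* Proposition 5.3 gives $|\mathcal C_e(\mathsf M_n)|=N$, which is Theorem 1.2. If $\mathsf M_n\ne\mathsf S_n(2)$, then Proposition 3.2 places $\mathcal C_e(\mathsf M_n)$ inside the set of admissible classes, which also has $N$ elements. The two sets are therefore equal. ∎

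## 6 Proof of Theorem 1.4

We use the following standard inequality, obtained by $d$ applications of Cauchy–Schwarz (see [1]). Let $\mathbf x_1,\dots,\mathbf x_d$ be independent random variables on finite sets. Let $h,h_1,\dots,h_d$ be functions of them with values of modulus $1$, where $h_i$ does not depend on $\mathbf x_i$. Then
$$\big|\mathbb E\,hh_1\cdots h_d\big|^{2^d}\leqslant\mathbb E\prod_{\omega\in\{0,1\}^d}h(\mathbf x_1^{\omega_1},\dots,\mathbf x_d^{\omega_d})^{(-1)^{\omega_1+\dots+\omega_d}},\tag{6.1}$$
where $\mathbf x_i^0$ and $\mathbf x_i^1$ are independent copies of $\mathbf x_i$.

**Proposition 6.1.** *Let $\Gamma$ be a uniformly random graph of order $n$, and let $\chi$ be a nontrivial character of $G$. Then $\mathbb E\,\chi([\Gamma])=O(\theta^n)$ for some $\theta<1$.*

*Proof.* Möbius inversion gives
$$\chi([\Gamma])=\prod_{E\subseteq E(\Gamma)}\chi([\partial\Gamma_E]).\tag{6.2}$$
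By Lemma 4.1, the element $[\partial F]$ is trivial if $F$ has no edges, has at least $K$ edges, or has edges in two different components. Since $\chi$ is nontrivial, (6.2) shows that some graph $F$ satisfies
$$z:=\chi([\partial F])\ne1.$$
Choose such an $F$ with the largest possible number $d$ of edges, and discard its isolated vertices. It has at most $2d$ vertices.

Mark $\lfloor n/(2d)\rfloor$ vertex-disjoint copies of $F$ among the $n$ vertices. Call a copy *active* if, in each of its $d$ edge positions, $\Gamma$ has either weight $0$ or the weight prescribed by $F$. The copies are active independently, each with the same probability $\alpha>0$.

Condition on the set of active copies, say $m$ of them, and on all entries outside their edge positions. Let $x_{i,c}$ indicate whether the $i$th edge of the $c$th active copy is present. These variables are independent and uniform on $\{0,1\}$. Put $\mathbf x_i=(x_{i,1},\dots,x_{i,m})$.

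Regard (6.2) as a product over sets $E$ of positions, with factor $1$ whenever an edge in $E$ is absent. By the choice of $d$, the factor is also $1$ if $|E|>d$. If $E$ contains no position belonging to $\mathbf x_i$, its factor does not depend on $\mathbf x_i$.

Every remaining set contains exactly one position from each $\mathbf x_i$ and no others. If these positions lie in more than one copy, the factor is $1$, because the copies are vertex-disjoint. If they all lie in the $c$th copy, the factor is $z^{x_{1,c}\cdots x_{d,c}}$. Hence
$$\chi([\Gamma])=hh_1\cdots h_d,\qquad h=\prod_{c=1}^mz^{x_{1,c}\cdots x_{d,c}},$$
where $|h_i|=1$ and $h_i$ does not depend on $\mathbf x_i$.

For each $c$, the product $\prod_i(x_{i,c}^0-x_{i,c}^1)$ is nonzero with probability $2^{-d}$, and is then equally likely to be $1$ or $-1$. The right-hand side of (6.1) is therefore $\gamma^m$, where
$$\gamma=1-2^{-d}(1-\operatorname{Re}z)\in[0,1).$$
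Averaging over the conditioning gives
$$\big|\mathbb E\,\chi([\Gamma])\big|\leqslant\big(1-\alpha+\alpha\gamma^{1/2^d}\big)^{\lfloor n/(2d)\rfloor},$$
which decays exponentially in $n$. ∎

*Proof of Theorem 1.4.* The finite group $G$ does not depend on $n$. By Proposition 6.1 and Fourier inversion, $[\Gamma]$ takes each value in $G$ with probability $|G|^{-1}+O(\theta^n)$, for some $\theta<1$. For large $n$, Proposition 5.3 shows that each class in $\mathcal C_e(\mathsf M_n)$ corresponds to exactly $|G|/N$ such values. Its probability is therefore $N^{-1}+O(\theta^n)$. ∎

## References

[1] L. Babai, N. Nisan and M. Szegedy, Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs, *J. Comput. System Sci.* 45 (1992), 204–232.

[2] G. Greaves and H. A. Phan, Characteristic polynomials of $\{\pm1\}$-matrices modulo a power of $2$, arXiv preprint, November 2025.

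[3] G. R. W. Greaves, J. Syatriadi and P. Yatsyna, Equiangular lines in low dimensional Euclidean spaces, *Combinatorica* 41 (2021), 839–872.

[4] G. R. W. Greaves and C. J. Woo, Hermitian matrices of roots of unity and their characteristic polynomials, arXiv:2106.05477. Statements and numbering follow the arXiv text.

[5] G. R. W. Greaves and P. Yatsyna, On equiangular lines in 17 dimensions and the characteristic polynomial of a Seidel matrix, *Math. Comp.* 88 (2019), 3041–3061.

[6] F. Harary and A. J. Schwenk, The spectral approach to determining the number of walks in a graph, *Pacific J. Math.* 80 (1979), 443–449.

[7] P. G. Kolaitis and S. Kopparty, Random graphs and the parity quantifier, *J. ACM* 60 (2013), Article 37.

[8] L. C. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.
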